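\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\newtheorem{expl}[subsubsection]{Example}

\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ch}{\mathrm{ch}}
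\newcommand{\dR}{\mathrm{dR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\union}{\mathrm{union}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\oX}{\mathring{X}}
\newcommand{\Ho}{H\`{\^o}}

\title{Free factorization algebras and holonomic $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\Ho{} constructed the free factorization algebra on a constructible sheaf. We extend his theorem to a necessary and sufficient condition that also covers $D$-modules. A $D$-module on a scheme $X$, or a bounded below complex of them, generates a free factorization algebra if and only if it is ind-holonomic. No finiteness or smoothness is assumed. An obstruction, if there is one, appears by weight $\dim X+1$, and this bound is optimal. In particular, a coherent complex is holonomic as soon as its $(\dim X+1)$-st tensor power is coherent.
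\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Factorization algebras were introduced on curves by Beilinson and Drinfeld~\cite{BD}, and on schemes of any dimension by Francis and Gaitsgory~\cite{FG}. Both treatments use $D$-modules. \Ho~\cite{Ho} worked with constructible sheaves instead. He proved that the forgetful functor from factorization algebras to sheaves then has a left adjoint, computed by pushing forward from configuration spaces. He also pointed out that this construction is unavailable for $D$-modules, where pushforward with compact support is only partially defined.

That some restriction is needed is classical. Free vertex algebras are attached to generators together with a locality bound~\cite{Ro}, and the free chiral algebras of~\cite[\S3.4]{BD} depend on a prescribed bound on poles. These constructions do not say which $D$-modules generate a free algebra with no such extra data. That is the question we answer here.

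\subsection{The obstruction} We begin with an informal picture. In a vertex algebra, the operator product of two elements has a pole of finite order. A free algebra would bound this order in all algebras containing the given generators at once.

Geometrically, the polar parts of the products of $n$ generators from a $D$-module $V$ are recorded by maps $V^{\boxtimes n}\to\Delta_*G$, where $\Delta\colon X\to X^n$ is the diagonal. A free algebra ought to provide a universal such map, with the symmetry of an iterated Lie bracket. For coherent $V$, this asks that a summand of the $n$-th tensor power of the dual of $V$ be coherent.

On a curve this already fails for $n=2$ unless $V$ is holonomic. In higher dimensions the obstruction can be delayed. For instance, the module of the heat equation on $\mathbb{A}^2$ is not holonomic, but its tensor square is coherent.

\subsection{Summary of main results} Let $\Shv$ denote either $D$-modules or one of the two theories of constructible sheaves used in~\cite{Ho}. Let $\delta^!\colon\Fact(X)\to\Shv(X)$ be the forgetful functor. We say that $F\in\Shv(X)$ \emph{generates a free factorization algebra} if $\Map(F,\delta^!-)$ is corepresentable, and we then write $\Free_{E_X}F$ for the corepresenting object.

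For a finite dimensional representation $W$ of the symmetric group $\Sigma_n$, consider the functor
\[
\Phi_{W,F}(G)=\Hom_{X^n}(W\otimes F^{\boxtimes n},\Delta_*G)^{\Sigma_n},\qquad G\in\Shv(X).
\]
We say that $S_W^*F$ \emph{exists} if $\Phi_{W,F}$ is corepresentable, and use this symbol for the corepresenting object. As in~\cite{Ho}, let $g\colon\Conf X\to\Ran X$ be the natural map, and let $TF$ be the sheaf on $\Conf X$ formed by the exterior powers $F^{\boxtimes n}$.

\begin{thm}[Theorem~\ref{thm:criterion} and Proposition~\ref{prop:formula}]\label{thm:intro:criterion}
An object $F\in\Shv(X)$ generates a free factorization algebra if and only if $S^*_{\Lie(n)}(F[-1])$ exists for every $n$. In that case, the left adjoint $g_!$ of $g^!$ is defined on $TF$, and
\[
\Free_{E_X}F\simeq g_!TF.
\]
\end{thm}

For constructible sheaves the condition always holds, and we recover the main theorem of~\cite{Ho}. Our main result determines what it means for $D$-modules.

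Koszul duality identifies $\Fact(X)$ with the category of chiral Lie algebras $L$ on $X$, and $\delta^!$ with $L\mapsto L[1]$. We say that $F$ generates a free factorization algebra \emph{up to weight $n$} if the functor $L\mapsto\Map(F[-1],L_1)$ is corepresentable on graded chiral Lie algebras $L=L_1\oplus\dots\oplus L_n$ on $X$.

\begin{thm}[\S\ref{subsec:main}]\label{thm:main}
Let $X$ be a scheme of dimension $d$ and let $F$ be a complex of $D$-modules on $X$. Assume that $F$ is bounded below, or that the ground field is countable. The following are equivalent:
\begin{enumerate}[\quad(i)]
\item $F$ generates a free factorization algebra;
\item $F$ generates a free factorization algebra up to weight $d+1$;
\item $F$ is ind-holonomic.
\end{enumerate}
For every $d\geq1$, there is a coherent non-holonomic complex on $\mathbb{A}^d$ that generates a free factorization algebra up to weight $d$.
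\end{thm}

The implication from (iii) to (i) adapts \Ho's construction via Lie algebras. The substance of the theorem is the converse, which rests on a criterion for holonomicity (Theorem~\ref{thm:holonomic}). For coherent complexes, the criterion reads as follows.

\begin{cor}[Corollary~\ref{cor:coherent}]
A coherent complex of $D$-modules on a scheme of dimension $d$ is holonomic if and only if its $(d+1)$-st tensor power is coherent. The exponent $d+1$ cannot be lowered.
\end{cor}

\begin{rmk}
We do not know whether (i) implies (iii) for complexes that are unbounded below, when the ground field is uncountable and $d\geq2$. The hypothesis in Theorem~\ref{thm:main} is used only in Proposition~\ref{prop:finite}. It can be dropped for curves (Remark~\ref{rmk:curves}).
\end{rmk}

\begin{rmk}
Teyssier~\cite{Te} showed that a holonomic complex is regular if its tensor square is. Caro~\cite{Ca} showed that arithmetic $D$-modules which are overcoherent after every base change are holonomic. These are the closest analogues of our criterion that we know of. Partially defined left adjoints on non-holonomic $D$-modules are studied by Raskin~\cite{Ra}, and like him we reach them through Verdier duality.
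\end{rmk}

\subsection{Contents} In \S\ref{sec:tensor} we prove the criterion for holonomicity. Factorization algebras do not appear there. In \S\ref{sec:free} we prove Theorem~\ref{thm:intro:criterion}. The two are combined in \S\ref{sec:consequences}. The appendix contains the module theory that lets us dispense with finiteness assumptions on $F$.

\subsection{Conventions and notation}
\subsubsection{Category theory} We work with $\infty$-categories and cohomological gradings. In a stable category, $\Hom$ is the mapping complex and $\Ext^q$ is its cohomology. Mapping spaces are written $\Map$. Functors between derived categories are derived. A complex is bounded below if its cohomology vanishes in degrees $q\ll0$. Filtered colimits are indexed by directed sets. Factorization algebras and Chevalley complexes are non-unital.

\subsubsection{Algebraic geometry} Schemes are separated and of finite type over an algebraically closed field $k$. In the $D$-module setting, $k$ has characteristic $0$ and $\Shv(X)$ is the unbounded derived category of quasi-coherent $D$-modules. Its compact objects are the \emph{coherent complexes}, that is, the bounded complexes with coherent cohomology. A complex is \emph{ind-holonomic} if it is a filtered colimit of holonomic complexes. Irregular singularities are allowed. We refer to~\cite{HTT} for Kashiwara's equivalence, Verdier duality $\DD$, and the preservation of holonomicity by the standard functors.

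In the constructible settings, $\Shv(X)$ is the ind-completion of the constructible derived category, Betti or $\ell$-adic, with coefficients in a field of characteristic $0$.

\section{Tensor powers of $D$-modules}\label{sec:tensor}
In this section $\Shv$ means $D$-modules. We first relate $S_W^*$ to ordinary tensor powers. We then study these at the generic point of a subvariety, and finally induct on the dimension of the locus where holonomicity may fail.

\subsection{Two Schur functors} For a finite dimensional representation $W$ of $\Sigma_n$, put
\[
S_W^!M=(W\otimes\Delta^!M^{\boxtimes n})_{\Sigma_n}.
\]
This is the Schur functor for the usual tensor product $\otimes^!$. It commutes with $!$-pullback.

\begin{lem}\label{lem:schur}
Let $F\in\Shv(X)$.
\begin{enumerate}[\quad(i)]
\item If $F$ is coherent, then naturally in $F$ and $G$,
\[
\Phi_{W,F}(G)\simeq\Gamma_\dR(X,S_W^!(\DD F)\otimes^!G).
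\]
In particular, if $S_W^!(\DD F)$ is also coherent, then $S_W^*F$ exists and is its dual.
\item If $F$ is ind-holonomic, then $S_W^*F$ exists and is ind-holonomic.
\item The existence of $S_W^*F$ is preserved when $F$ is restricted to an open subscheme or pushed forward along a closed embedding.
\end{enumerate}
\end{lem}
\begin{proof}
For coherent $C$ we have $\Hom(C,-)\simeq\Gamma_\dR(\DD C\otimes^!-)$. Apply this to $C=F^{\boxtimes n}$, and use the projection formula for $\Delta$ and the self-duality of $W$. This proves (i), and hence (ii) for holonomic $F$. If $F=\colim F_\alpha$ is a filtered colimit, then $\Phi_{W,F}=\lim\Phi_{W,F_\alpha}$, and (ii) follows in general.

For (iii), let $j$ be an open embedding into $X$ and $i$ a closed embedding of $X$. Adjunction and base change give $\Phi_{W,j^!F}(G)\simeq\Phi_{W,F}(j_*G)$ and $\Phi_{W,i_*F}(G)\simeq\Phi_{W,F}(i^!G)$. These are corepresented by $j^!S_W^*F$ and $i_*S_W^*F$.
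\end{proof}

\subsection{Modules over a differential field}
\subsubsection{} Let $K$ be a field extension of $k$ with $r$ commuting $k$-derivations, and let $D_K=K[\partial_1,\dots,\partial_r]$ be the skew polynomial ring. The associated graded ring for the order filtration is a polynomial ring in $r$ variables. So $D_K$ is noetherian, and a good filtration on a finitely generated module $M\neq0$ has a Hilbert polynomial $s\mapsto\dim_KM_{\leq s}$. Its degree $e(M)\leq r$ and its leading coefficient do not depend on the filtration.

If $e(M)\leq e$, let $\mu_e(M)$ be $e!$ times the coefficient of $s^e$. This is a nonnegative integer, positive exactly when $e(M)=e$, and it is additive in short exact sequences. Neither invariant changes under extension of differential fields.

Tensor products over $K$ are $D_K$-modules by the Leibniz rule. We write $S_WM=(W\otimes M^{\otimes_Kn})_{\Sigma_n}$.

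\begin{prop}\label{prop:generic}
Let $M$ be a $D_K$-module of infinite dimension over $K$, and let $W\neq0$ be a finite dimensional representation of $\Sigma_n$. If $S_WM$ is finitely generated, then $e(S_WM)\geq n$. In particular $n\leq r$.
\end{prop}
\begin{proof}
We induct on $n$, for all $K$ and $M$ at once. The module $S_WM$ is nonzero, so the case $n=0$ is clear. Let $n\geq1$, and suppose that $e(S_WM)\leq n-1$.

Fix $m\geq1$. We adjoin $m$ generic solutions of $M$: let $K'$ be the fraction field of $\Sym_K(M^{\oplus m})$, with the derivations induced by those of $K$ and $M$. The $m$ inclusions of $M$ in $K'$ define a map of $D_{K'}$-modules
\[
K'\otimes_KM\longrightarrow(K')^m.
\]
It is surjective, since it sends $m$ linearly independent elements of $M$ to the columns of a matrix with algebraically independent entries. Its kernel $M'$ has infinite dimension.

Inside $(K'\otimes_KM)^{\otimes n}$, take the span of the tensors with at least $n-1$ factors in $M'$, and divide by $(M')^{\otimes n}$. As a representation of $\Sigma_n$ in $D_{K'}$-modules, the result is induced from the representation $(M')^{\otimes(n-1)}\otimes(K')^m$ of $\Sigma_{n-1}$. Hence $(S_{W'}M')^{\oplus m}$ is a subquotient of $K'\otimes_KS_WM$, where $W'$ is the restriction of $W$ to $\Sigma_{n-1}$.

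It follows that $S_{W'}M'$ is finitely generated, of degree at most $n-1$. By induction its degree is exactly $n-1$. Therefore $\mu_{n-1}(S_WM)\geq m$. This is absurd, since $m$ was arbitrary.
\end{proof}

\subsection{Holonomicity outside a closed subset}\label{subsec:Sr}
We work on $\mathbb{A}^c$, and identify $D$-modules with left modules over the Weyl algebra $A$. This ring is noetherian of global dimension $c$.

For $r\geq-1$, let $\cS_r$ be the Serre subcategory of coherent modules that are holonomic outside some closed subset of $\mathbb{A}^c$ of dimension at most $r$. Let $\cD_r$ be the category of coherent complexes with cohomology in $\cS_r$. Thus $\cD_{-1}$ consists of the holonomic complexes. The filtered colimits of objects of $\cD_r$ form a subcategory $\operatorname{Ind}\cD_r$ of $\Shv(\mathbb{A}^c)$, closed under shifts and colimits. The case $r=-1$ of the next lemma is well known.

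\begin{lem}\label{lem:ind}
If every cohomology module of $F$ is a union of submodules in $\cS_r$, then $F\in\operatorname{Ind}\cD_r$.
\end{lem}
\begin{proof}
First let $r=-1$. Let $\Gamma$ be the right adjoint of the inclusion of the ind-holonomic complexes. It commutes with colimits because holonomic complexes are compact, so $\Gamma\simeq\Gamma(A)\otimes_A-$.

By Beilinson's theorem~\cite{Be}, $\cD_{-1}$ is the bounded derived category of $\cS_{-1}$. So for holonomic modules $C,C'$ and $q>0$, every class in $\Ext^q_A(C,C')$ is killed by an embedding of $C'$ in a holonomic module $C''$. Let $J$ be an injective module, and let $J_h$ be the union of its holonomic submodules. Any map $C'\to J_h$ extends to $C''$. Hence $\Ext^q_A(C,J_h)=0$ for $q>0$, and $\Gamma(J)=J_h$.

Since $A$ has finite global dimension, $\Gamma(A)$ is therefore bounded, and $\Gamma$ has finite cohomological amplitude. The map $\Gamma F\to F$ is an equivalence for the bounded truncations of $F$, and hence for $F$.

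For general $r$, let $j_Z$ be the inclusion of the complement of a closed subset $Z$, and put $F'=\colim_{\dim Z\leq r}j_{Z*}j_Z^!F$. The functor $F\mapsto F'$ has finite amplitude, commutes with colimits, and sends $\cS_r$ to ind-holonomic complexes. So $F'$ is ind-holonomic by the first case. The fiber of $F\to F'$ is a colimit of coherent complexes supported in dimension at most $r$. Both lie in $\operatorname{Ind}\cD_r$, and so does $F$.
\end{proof}

Call a map of coherent complexes \emph{$r$-small} if its image on cohomology lies in $\cS_r$.

\begin{lem}\label{lem:small}
Let $F=\colim F_\alpha$ be a filtered colimit of coherent complexes. Suppose that for every $\alpha$ there is $\beta\geq\alpha$ such that $\DD F_\beta\to\DD F_\alpha$ is $r$-small. Then $F\in\operatorname{Ind}\cD_r$.
\end{lem}
\begin{proof}
For coherent $M$, the spectral sequence $H^p(\DD H^{-q}M)\Rightarrow H^{p+q}(\DD M)$ has at most $c+1$ nonzero columns. The functors $H^p\DD$ preserve $\cS_r$. So, modulo $\cS_r$, an $r$-small map induces zero on the second page, and hence on the associated graded of the abutment. It follows that the dual of a composite of $c+1$ maps that are $r$-small is $r$-small. Thus for every $\alpha$ some $F_\alpha\to F_\gamma$ is $r$-small, and Lemma~\ref{lem:ind} applies.
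\end{proof}

\subsection{The criterion for holonomicity}

\begin{thm}\label{thm:holonomic}
Let $X$ have dimension $d$, and let $W\neq0$ be a finite dimensional representation of $\Sigma_n$ with $n>d$. Let $F\in\Shv(X)$, and assume that $F$ is bounded below or that $k$ is countable. If $S_W^*F$ exists, then $F$ is ind-holonomic.
\end{thm}
\begin{proof}
If $d=0$, every complex is ind-holonomic. So let $d\geq1$. By the \v{C}ech resolution, being ind-holonomic is a Zariski local property. Lemma~\ref{lem:schur}(iii) then lets us assume that $F$ is a complex on $\mathbb{A}^c$, $c\geq1$, supported in dimension at most $d$. In particular $F\in\operatorname{Ind}\cD_d$.

We will show that $F\in\operatorname{Ind}\cD_r$ implies $F\in\operatorname{Ind}\cD_{r-1}$, for $0\leq r\leq d$. Write $F=\colim F_\alpha$ with $F_\alpha\in\cD_r$, put $M_\alpha=\DD F_\alpha\in\cD_r$, and fix $\alpha$. By Lemma~\ref{lem:small}, it is enough to find $\beta$ such that $M_\beta\to M_\alpha$ is $(r-1)$-small.

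\emph{Step 1: the choice of $\beta$.} Equivariant complexes on $(\mathbb{A}^c)^n$ are complexes of modules over $B=A^{\otimes n}\rtimes\Sigma_n$. This ring is noetherian of finite global dimension, and countable if $k$ is. The functor $\Delta_*$ from complexes of $A$-modules to complexes of $B$-modules is fully faithful by Kashiwara's equivalence. It is given by tensoring with the bimodule $\Theta=\Delta_*A$. This bimodule is cyclic over $B$, and it is free over $A$ on the monomials in the derivatives normal to the diagonal.

We may therefore apply Proposition~\ref{prop:finite} to $W\otimes F^{\boxtimes n}=\colim W\otimes F_\alpha^{\boxtimes n}$. By Lemma~\ref{lem:schur}(i) with $G=A$, the complex $\Hom_B(W\otimes F_\alpha^{\boxtimes n},\Theta)$ is, up to a fixed shift, $S_W^!M_\alpha$ viewed as a complex of right modules. We obtain $\beta\geq\alpha$ such that
\[
H^*(S_W^!M_\beta)\longrightarrow H^*(S_W^!M_\alpha)
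\]
has coherent image.

\emph{Step 2: restriction to a closed subset.} Choose a closed subset $Z$ of dimension at most $r$, outside which $M_\alpha$ and $M_\beta$ are holonomic. Let $i$ be its inclusion and $j$ that of its complement. In the triangle
\[
i_*i^!M\longrightarrow M\longrightarrow j_*j^!M,
\]
the last term is holonomic when $M$ is any of $M_\alpha$, $M_\beta$, $S_W^!M_\alpha$. So $i^!M_\alpha$ and $i^!M_\beta$ are coherent, and the kernel of $H^*(i_*i^!S_W^!M_\alpha)\to H^*(S_W^!M_\alpha)$ is holonomic. Together with Step~1, this shows that
\begin{equation}\label{eq:image}
H^*(S_W^!\,i^!M_\beta)\longrightarrow H^*(S_W^!\,i^!M_\alpha)
\end{equation}
has coherent image.

\emph{Step 3: the generic points.} Remove from $\mathbb{A}^c$ a closed subset of $Z$ of dimension less than $r$. We may then assume that $Z$ is a disjoint union of smooth irreducible affine varieties of dimension $r$ with \'etale coordinates. Let $K$ be the function field of one of them, with its $r$ derivations.

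After the standard shift, the generic fiber functor takes $\otimes^!$ to the tensor product of complexes over $K$. Let $I=\bigoplus_qI^q$ be the image of $H^*(i^!M_\beta)\to H^*(i^!M_\alpha)$ at the generic point, with this shift. Since $K$ is a field of characteristic $0$, the generic fiber of the image of~\eqref{eq:image} is $(W\otimes I^{\otimes n})_{\Sigma_n}$, formed with the Koszul sign rule. This module is thus finitely generated over $D_K$. It has the direct summand $S_WI^q$ if $q$ is even, and $S_{W\otimes\mathrm{sgn}}I^q$ if $q$ is odd. Since $n>r$, Proposition~\ref{prop:generic} shows that every $I^q$ has finite dimension over $K$.

A coherent $D$-module with finite dimensional generic fiber is holonomic on a dense open subset. So the image of $H^*(i_*i^!M_\beta)\to H^*(i_*i^!M_\alpha)$ lies in $\cS_{r-1}$. The cokernel of $H^*(i_*i^!M_\beta)\to H^*(M_\beta)$ is holonomic. Hence $M_\beta\to M_\alpha$ is $(r-1)$-small.
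\end{proof}

\begin{rmk}\label{rmk:curves}
For $d=1$ the theorem holds for all $F$ and $k$. Complexes with finite support are ind-holonomic, so we may assume that $X$ is a smooth affine curve. Its ring of differential operators is hereditary, so $F\simeq\bigoplus_qH^q(F)[-q]$. A retract of a corepresentable functor is corepresentable, so the theorem applies to each summand.
\end{rmk}

\begin{expl}\label{expl:moment}
The inequality $n>d$ is needed. On $\mathbb{A}^d$, $d\geq1$, let
\[
M=A\otimes_{k[\partial_1,\dots,\partial_d]}k[s],\qquad\partial_a\mapsto s^a.
\]
This is the module of the system $\partial_af=\partial_1^af$, $2\leq a\leq d$. It is coherent. As an $\mathcal{O}$-module it is $\mathcal{O}\otimes k[s]$, which is free of infinite rank, so $M$ is not holonomic. Its $n$-th tensor power over $\mathcal{O}$ is
\[
A\otimes_{k[\partial_1,\dots,\partial_d]}k[s_1,\dots,s_n],\qquad\partial_a\mapsto s_1^a+\dots+s_n^a.
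\]
The ring $k[s_1,\dots,s_n]$ is finite over the subring generated by the first $n$ power sums. So this tensor power is coherent for $n\leq d$, and so are its summands. By Lemma~\ref{lem:schur}(i), $S_W^*$ exists on every shift of $\DD M$, for every representation $W$ of $\Sigma_n$ with $n\leq d$.
\end{expl}

\section{Free $E_X$-algebras}\label{sec:free}
Now $\Shv$ is any of the three sheaf theories. On $\Ran X$ free Lie algebras always exist, and we will move one onto $X$, one weight at a time. To see that a free factorization algebra forces each step to be possible, we test it against the chiral envelopes of the algebras constructed so far.

\subsection{Recollections}
\subsubsection{} We use the formalism of sheaves on $\Ran X$ from~\cite[\S2]{FG} and~\cite[\S\S2--3]{Ho}. The maps $\ins_m\colon X^m\to\Ran X$ give adjoint pairs $\ins_{m!}\dashv\ins_m^!$. The functors $\ins_{m!}$ commute with external products, and the objects $\ins_{m!}C$ with $C$ compact generate $\Shv(\Ran X)$. For $\delta=\ins_1$, the functor $\delta_*=\delta_!$ is fully faithful. An object in its image is said to be \emph{on $X$}, and we often omit $\delta_*$.

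Let $j\colon(\Ran X)^r_{\mathrm{disj}}\to(\Ran X)^r$ be the locus of disjoint tuples, and let $u=\union\circ j$. The map $u$ is \'etale, so $u^!\dashv u_*$, and one has $u_*\simeq\union_!j_*$. The two tensor products of $N_1,\dots,N_r\in\Shv(\Ran X)$ are
\[
\textstyle\bigotimes^\star N_a=\union_!(N_1\boxtimes\dots\boxtimes N_r),\qquad\bigotimes^\ch N_a=u_*j^!(N_1\boxtimes\dots\boxtimes N_r).
\]
A factorization algebra, or $E_X$-algebra, is a commutative coalgebra $\cA$ for $\otimes^\ch$ whose structure maps $u^!\cA\to j^!\cA^{\boxtimes r}$ are equivalences.

\subsubsection{} Write $\Lie^\star(X)\subset\Lie^\star(\Ran X)$ and $\Lie^\ch(X)\subset\Lie^\ch(\Ran X)$ for the Lie algebras on $X$ and on $\Ran X$. Write $\LL^\star,\LL^\ch$ for the free Lie algebra functors on $\Ran X$, and $C^\star,C^\ch$ for the Chevalley complexes. The following is~\cite[Thm.~1.2.4, Prop.~6.1.2, Thm.~6.4.2, Cor.~6.4.3]{FG}. See~\cite[\S4.1]{Ho} for the constructible settings.

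\begin{thm}[Francis, Gaitsgory]\label{thm:FG}
The functor $C^\ch$ induces an equivalence $\Lie^\ch(X)\simeq\Fact(X)$, with $\delta^!C^\ch L\simeq L[1]$. The forgetful functor from $\Lie^\ch(\Ran X)$ to $\Lie^\star(\Ran X)$ has a left adjoint $U^\ch$. It sends $\Lie^\star(X)$ to $\Lie^\ch(X)$, and $C^\ch U^\ch\simeq C^\star$ as chiral coalgebras.
\end{thm}

\subsection{Negligible sheaves} Call $N\in\Shv(\Ran X)$ \emph{negligible} if $\Hom(N,\delta_*G)=0$ for all $G\in\Shv(X)$. A map with negligible cone is a \emph{$\delta$-equivalence}.

\begin{lem}\label{lem:ideal}
If one of $N_1,\dots,N_r$ is negligible, then
\[
\Hom(N_1\boxtimes\dots\boxtimes N_r,\delta^r_*K)=0\qquad\text{for all }K\in\Shv(X^r).
\]
In particular, the negligible objects form an ideal for $\otimes^\star$.
\end{lem}
\begin{proof}
Say $N_1$ is negligible. We may assume that the other $N_a$ are among the generators above. By adjunction and base change, the complex in question is then $\Hom(N_1\boxtimes C,(\delta\times\id)_*K')$, for some compact $C\in\Shv(X^m)$ and some $K'\in\Shv(X\times X^m)$.

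Let $p,q$ be the two projections. On each power of $X$, the right adjoint of $-\boxtimes C$ is $p_*(-\otimes^!q^!\DD C)$. It commutes with $!$-pullback in the first variable, so the same formula holds on $\Ran X$. This right adjoint sends $(\delta\times\id)_*K'$ to an object on $X$, and the vanishing follows. For the last claim, note that $\union^!\delta_*G\simeq\delta^r_*\Delta_*G$.
\end{proof}

\subsection{Graded Lie algebras}
\subsubsection{} Gradings are by weights $1,2,\dots$, and $P\langle n\rangle$ denotes $P$ placed in weight $n$. Forgetting the grading by taking the direct sum is a continuous symmetric monoidal functor. Any such functor preserves free Lie algebras and colimits of Lie algebras. We write $\fh\to\tau_n\fh$ for the universal map to a graded Lie algebra in weights at most $n$. It replaces the higher weights by zero.

The envelope $U^\ch$ is also defined for graded algebras. It commutes with forgetting the grading, since it preserves sifted colimits and sends $\LL^\star$ to $\LL^\ch$. In particular it preserves algebras on $X$. Let $Q$ denote the functor of derived indecomposables, the left adjoint of the trivial $\Lie^\star$-algebra functor. Thus $Q\LL^\star P=P$, and $C^\star\fh$ has underlying object $Q\fh[1]$.

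\begin{lem}\label{lem:weights}
Let $\fh\to\fh'$ be a map of graded $\Lie^\star$-algebras on $\Ran X$ that is an equivalence in weights less than $n$. Then it induces equivalences on the cones of
\[
\fh_n\to(Q\fh)_n\qquad\text{and}\qquad\fh_n\to(U^\ch\fh)_n.
\]
\end{lem}
\begin{proof}
The underlying objects of $\fh$, $Q\fh$ and $U^\ch\fh$ commute with geometric realizations in $\fh$. The bar resolution therefore reduces us to a map $\LL^\star P\to\LL^\star P'$, induced by a map $P\to P'$ that is an equivalence in weights less than $n$. The cones of $\LL^\star P\to P$ and $\LL^\star P\to\LL^\ch P$ are built from tensor products of at least two copies of $P$. Their parts of weight $n$ involve only the weights of $P$ less than $n$.
\end{proof}

\subsubsection{} Given a graded $\Lie^\star$-algebra $\fh$ and a map $\phi\colon\fh_n\to P$ in $\Shv(\Ran X)$, form the pushout of graded Lie algebras
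\[
\fh[\phi]=\fh\sqcup_{\LL^\star(\fh_n\langle n\rangle)}\LL^\star(P\langle n\rangle).
\]

\begin{lem}\label{lem:attach}
The map $\fh\to\fh[\phi]$ is an equivalence in weights less than $n$, and is $\phi$ in weight $n$. If $\phi$ is a $\delta$-equivalence, then:
\begin{enumerate}[\quad(i)]
\item $\fh\to\fh[\phi]$ is a $\delta$-equivalence in every weight;
\item $\Map(\fh[\phi],\fg)\simeq\Map(\fh,\fg)$ for every $\Lie^\star$-algebra $\fg$ on $X$, both in the graded and in the ungraded category.
\end{enumerate}
\end{lem}
\begin{proof}
Discarding the weights at least $n$ is a continuous symmetric monoidal functor which kills both free algebras. This proves the claim in weights less than $n$.

Since $Q$ preserves pushouts, $(Q\fh[\phi])_n$ is the pushout of $(Q\fh)_n$ and $P$ under $\fh_n$. By Lemma~\ref{lem:weights}, it is also the pushout of $(Q\fh)_n$ and $\fh[\phi]_n$ under $\fh_n$. As we are in a stable category, $P\to\fh[\phi]_n$ is an equivalence.

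For (i), take the localizing $\otimes^\star$-ideal generated by the cone of $\phi$. It consists of negligible objects by Lemma~\ref{lem:ideal}. It is generated by a set, so it is the kernel of a continuous symmetric monoidal quotient functor. This functor inverts $\phi$, and hence inverts $\fh\to\fh[\phi]$. Part (ii) follows from the universal property of the pushout, since $\phi$ induces an equivalence on maps into any object on $X$.
\end{proof}

\subsection{The criterion for existence}

\begin{thm}\label{thm:criterion}
Let $F\in\Shv(X)$ and $V=F[-1]$.
\begin{enumerate}[\quad(i)]
\item $F$ generates a free factorization algebra up to weight $n$ if and only if $S^*_{\Lie(m)}V$ exists for all $m\leq n$.
\item $F$ generates a free factorization algebra if and only if $S^*_{\Lie(m)}V$ exists for all $m$. In that case $\Free_{E_X}F\simeq C^\star\ff$, where $\ff$ is a graded $\Lie^\star$-algebra on $X$ with $\ff_m=S^*_{\Lie(m)}V$. It receives a map from $\LL^\star(V\langle1\rangle)$ that is a $\delta$-equivalence in every weight.
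\end{enumerate}
\end{thm}
\begin{proof}
Put $\fh^{(1)}=\LL^\star(V\langle1\rangle)$. Its part of weight $m$ is
\[
N_m=(\Lie(m)\otimes\ins_{m!}V^{\boxtimes m})_{\Sigma_m}.
\]
Since $\ins_m^!\delta_*\simeq\Delta_*$, we have $\Hom(N_m,\delta_*G)\simeq\Phi_{\Lie(m),V}(G)$. So $S^*_{\Lie(m)}V$ exists exactly when $N_m$ admits a $\delta$-equivalence to an object on $X$, and it is that object.

\emph{Step 1: sufficiency.} Suppose that $S^*_{\Lie(m)}V$ exists for $m\leq n$. We construct maps $\fh^{(1)}\to\dots\to\fh^{(n)}$, which are $\delta$-equivalences in every weight, such that $\fh^{(m)}$ is on $X$ in weights at most $m$. Given $\fh^{(m-1)}$, the map $N_m\to S^*_{\Lie(m)}V$ factors through a $\delta$-equivalence
\[
\phi_m\colon\fh^{(m-1)}_m\longrightarrow S^*_{\Lie(m)}V,
\]
and we put $\fh^{(m)}=\fh^{(m-1)}[\phi_m]$. Lemma~\ref{lem:attach} gives the required properties.

By Lemma~\ref{lem:attach}(ii), $\tau_nU^\ch\tau_n\fh^{(n)}$ corepresents $L\mapsto\Map(V,L_1)$ on graded chiral Lie algebras on $X$ in weights at most $n$. If all the $S^*_{\Lie(m)}V$ exist, put $\ff=\colim\fh^{(m)}$. This algebra is on $X$, and it corepresents $\Map(V,-)$ on $\Lie^\star(X)$. By Theorem~\ref{thm:FG}, $C^\ch U^\ch\ff\simeq C^\star\ff$ is the free factorization algebra on $F$.

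\emph{Step 2: test algebras.} Conversely, let $L$ be the free chiral Lie algebra on $X$ generated by $V$, either in the full sense or up to weight $n$. In the second case we only consider $m\leq n$. Suppose by induction that $S^*_{\Lie(l)}V$ exists for $l<m$, where $m\geq2$. Step~1 provides $\fh=\fh^{(m-1)}$.

Let $\cI$ be the category of pairs $(G,\phi)$ with $G\in\Shv(X)$ and $\phi\colon N_m\to\delta_*G$. It has the final object $0$, and it has fiber products, computed in $\Shv(X)$. Since $N_m\to\fh_m$ is a $\delta$-equivalence, we may equally regard $\phi$ as a map from $\fh_m$. Put
\[
\fg_\phi=\tau_m(\fh[\phi]),\qquad\fu_\phi=\tau_mU^\ch\fg_\phi.
\]
Both are algebras on $X$. There are maps of $\Lie^\star$-algebras $\fh^{(1)}\to\fg_\phi\to\fu_\phi$, functorial in $(G,\phi)$. In weight $m$ they make $E_\phi=(\fu_\phi)_m$ an object of $\cI$, and give a natural morphism $(G,\phi)\to E_\phi$.

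The map $\fg_\phi\to\fg_0$ is an equivalence in weights less than $m$. By Lemma~\ref{lem:weights},
\[
(G,\phi)\simeq E_\phi\times_{E_0}0\qquad\text{in }\cI.
\]

\emph{Step 3: necessity.} The map $V\to L$ extends to a map of $\Lie^\star$-algebras $\fh^{(1)}\to L$. Its restriction to $N_m$ makes $L$ an object of $\cI$. The universal property of $L$ gives maps $L\to\fu_\phi$ under $\fh^{(1)}$, natural in $(G,\phi)$. Projecting to weight $m$, we obtain natural morphisms $L\to E_\phi$ in $\cI$. So the object $(L',\beta)=L\times_{E_0}0$ maps naturally to every $(G,\phi)$.

Pass to homotopy categories. We have maps $s_\phi\colon L'\to G$ such that
\[
s_\phi\circ\beta=\phi,\qquad s_{f\circ\phi}=f\circ s_\phi\quad\text{for all }f\colon G\to G'.
\]
Put $e=s_\beta$. Then $s_\phi e=s_{s_\phi\beta}=s_\phi$, and in particular $e^2=e$. If $fe=f$, then $s_{f\beta}=f$. Thus $f\mapsto f\beta$ is a bijection from the maps $f\colon L'\to G$ with $fe=f$ to the maps $N_m\to\delta_*G$.

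The homotopy category of $\Shv(X)$ has countable direct sums, so $e$ splits. Let $H$ be its image. The resulting map $N_m\to\delta_*H$ induces a bijection on homotopy classes of maps to $\delta_*G$ for every $G$. Hence it is a $\delta$-equivalence, and $S^*_{\Lie(m)}V$ exists.
\end{proof}

\subsection{Comparison with configuration spaces} Let $\oX^n\subset X^n$ be the locus of distinct points. A sheaf on $\Conf_nX$ is a $\Sigma_n$-equivariant sheaf on $\oX^n$. The $n$-th components of $TF$ and of $g^!M$ are
\[
T_nF=F^{\boxtimes n}|_{\oX^n},\qquad g_n^!M=(\ins_n^!M)|_{\oX^n}.
\]

\begin{prop}\label{prop:formula}
Suppose that $\cA=\Free_{E_X}F$ exists, and grade it using $\cA\simeq C^\star\ff$. Then $g_n^!\cA_n\simeq T_nF$, and restriction
\begin{equation}\label{eq:restrict}
\Hom(\cA_n,M)\longrightarrow\Hom(T_nF,g_n^!M)
\end{equation}
is an equivalence for all $n$ and all $M\in\Shv(\Ran X)$. Thus $\cA\simeq g_!TF$.
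\end{prop}
\begin{proof}
The object $\cA_n$ has a finite filtration whose graded pieces are the weight $n$ parts of $\Sym^{\star,r}(\ff[1])$, $r\leq n$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:ideal}, the map $F\langle1\rangle=C^\star\fh^{(1)}\to\cA$ is a $\delta$-equivalence in every weight. So $\cA_1=F$, and $\cA_n$ is negligible for $n\geq2$. The factorization equivalences are homogeneous, and they give $g_n^!\cA_n\simeq T_nF$.

Let $j$ also denote the inclusion of $\oX^r$ in $X^r$, and let $\iota$ be its closed embedding in $(\Ran X)^r_{\mathrm{disj}}$. For $K\in\Shv(\oX^r)$, put
\[
M(K)=\ins_{r!}j_*K\simeq u_*\iota_*K.
\]
By base change, $g_s^!M(K)=0$ for $s\neq r$, and $g_r^!M(K)=\bigoplus_{\sigma\in\Sigma_r}\sigma_*K$. By factorization,
\[
\Hom(\cA_n,M(K))\simeq\Hom(u^!\cA_n,\iota_*K)\simeq\Hom((\cA^{\boxtimes r})_n,\delta^r_*j_*K).
\]
Lemma~\ref{lem:ideal} shows that this vanishes for $r\neq n$, as does the target of~\eqref{eq:restrict}. For $r=n$ we have $u^!\cA_n\simeq\iota_*(F^{\boxtimes n}|_{\oX^n})$. Both sides of~\eqref{eq:restrict} are then $\Hom(F^{\boxtimes n}|_{\oX^n},K)$, compatibly, by projection to the summand $\sigma=1$. So~\eqref{eq:restrict} is an equivalence for every $M(K)$.

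Now suppose that $g_s^!M=0$ for $s<r$. Then $\ins_r^!M\simeq j_*K$ with $K=g_r^!M$. The counit gives a map $M(K)_{\Sigma_r}\to M$, whose source is a summand of $M(K)$ and whose cone is killed by $g_s^!$ for $s\leq r$. After $n$ such steps we may assume that $g_s^!M=0$ for $s\leq n$, so that $\ins_s^!M=0$ for $s\leq n$. Both sides of~\eqref{eq:restrict} then vanish, the left side because of the filtration of $\cA_n$.
\end{proof}

\section{Consequences}\label{sec:consequences}
We return to $D$-modules.

\subsection{The domain of the free functor}\label{subsec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:criterion} shows that (i) implies (ii), and that (ii) implies the existence of $S^*_{\Lie(d+1)}(F[-1])$. Since $\Lie(d+1)\neq0$, Theorem~\ref{thm:holonomic} then gives (iii). Lemma~\ref{lem:schur}(ii) and Theorem~\ref{thm:criterion} show that (iii) implies (i). For the last assertion, take $F=\DD M$ with $M$ as in Example~\ref{expl:moment}, and apply Theorem~\ref{thm:criterion}(i).
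\end{proof}

\begin{cor}\label{cor:coherent}
Let $M$ be a coherent complex on a scheme of dimension $d$, and let $W\neq0$ be a finite dimensional representation of $\Sigma_n$ with $n>d$. Then $M$ is holonomic if and only if $S_W^!M$ is coherent. This is false on $\mathbb{A}^d$ for $1\leq n\leq d$.
\end{cor}
\begin{proof}
If $S_W^!M$ is coherent, then $S_W^*(\DD M)$ exists by Lemma~\ref{lem:schur}(i). So $\DD M$ is coherent and ind-holonomic, hence holonomic. The converse is standard, and the last claim is Example~\ref{expl:moment}.
\end{proof}

\subsection{Cohomology of $\Conf X$} The formula of Knudsen~\cite{Kn}, in the form given in~\cite{Ho}, extends to all ind-holonomic generators, with the same deduction. We write $C_c^*$ for the left adjoint of $!$-pullback from a point, where it is defined.

\begin{cor}\label{cor:knudsen}
Let $F$ be ind-holonomic, and let $\ff$ be as in Theorem~\ref{thm:criterion}. There is an equivalence of graded complexes
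\[
\bigoplus_{n\geq1}C_c^*(\Conf_nX,T_nF)\simeq C_*^{\Lie}(C_c^*(X,\ff)).
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:schur}(ii), $\ff$ lies in the localizing subcategory of $\Shv(\Ran X)$ generated by the $\ins_{m!}C$ with $C$ holonomic. This subcategory is closed under $\otimes^\star$. On it, $C_c^*(\Ran X,-)$ is defined and continuous, and it is symmetric monoidal by the K\"unneth formula. So it takes $C^\star\ff$ to the right hand side. By Proposition~\ref{prop:formula}, it takes $C^\star\ff$ to the left hand side.
\end{proof}

\subsection{An irregular example} Let $f$ be a polynomial of degree $r+1\geq2$ on $X=\mathbb{A}^1$. Let $F=\mathcal{E}^f$ be the exponential $D$-module, shifted so that $\mathcal{E}^0$ is the constant sheaf. Then $\ff=\mathcal{E}^f[-1]\oplus\mathcal{E}^{2f}[-2]$, and $C_c^*(X,\mathcal{E}^f)$ and $C_c^*(X,\mathcal{E}^{2f})$ are both $k^r[-1]$.

The Chevalley complex thus has $r$ generators of weight and degree $1$, and $r$ generators of weight and degree $2$. Its differential vanishes for degree reasons. Since $(1+t)^r(1-t^2)^{-r}=(1-t)^{-r}$, we find that $H_c^*(\Conf_n\mathbb{A}^1,T_n\mathcal{E}^f)$ is concentrated in degree $n$ and has dimension $\binom{n+r-1}{n}$.

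\appendix
\section{Partially defined left adjoints}
We prove the finiteness statement used in Step~1 of Theorem~\ref{thm:holonomic}. The arguments belong to the theory of Baer modules. The transfinite induction in Lemma~\ref{lem:split} follows the method of Eklof, Fuchs and Shelah~\cite{EFS}; see~\cite{ST} for its use in finite projective dimension.

\subsection{The statement} Let $A$ and $B$ be left and right noetherian rings of finite global dimension. Let $\Theta$ be a $(B,A)$-bimodule that is finitely generated over $B$, and free over $A$ with basis $t_0,t_1,\dots$. Assume that the functor
\[
R=\Theta\otimes_A-\colon D(A)\longrightarrow D(B)
\]
between unbounded derived categories of left modules is fully faithful.

\begin{prop}\label{prop:finite}
Let $N=\colim N_\alpha$ be a filtered colimit of perfect complexes over $B$, such that $\Hom_B(N,R-)$ is corepresentable. Assume that $N$ is bounded below or that $B$ is countable. Then for every $\alpha$ there is $\beta\geq\alpha$ such that the image of
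\[
\Ext_B^*(N_\beta,\Theta)\longrightarrow\Ext_B^*(N_\alpha,\Theta)
\]
is a finitely generated right $A$-module.
\end{prop}

\subsection{A splitting lemma} Let $E$ be the endomorphism ring of the right $A$-module $\Theta$. The $B$-action on $\Theta$ is a ring map $B\to E$. Evaluation on the $t_m$ is an isomorphism of left $E$-modules $E\simeq\prod_m\Theta$. We write $M^{(S)}$ for a direct sum of copies of $M$ indexed by $S$.

Call a map $\rho\colon P\to P'$ of left $E$-modules \emph{good} if every map $P\to\Theta^{(S)}$, for every set $S$, extends along $\rho$.

\subsubsection{}\label{subsubsec:shelah} We use Shelah's singular compactness theorem~\cite{Sh} in the following form. Let $\kappa$ be a singular cardinal and let $M$ be a module, over any ring, generated by at most $\kappa$ elements. Suppose that for every regular uncountable $\lambda<\kappa$ there is a family of projective submodules of $M$, each generated by fewer than $\lambda$ elements, with the following properties: it contains $0$, it is closed under unions of well-ordered chains of length less than $\lambda$, and every subset of $M$ of size less than $\lambda$ lies in one of its members. Then $M$ is projective. This is~\cite[IV.3.7 and XII.1.14]{EM}, applied to filtrations by countably generated projective modules, together with Kaplansky's theorem that projective modules are direct sums of countably generated ones.

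\begin{lem}\label{lem:split}
A good map between projective $E$-modules is split injective.
\end{lem}
\begin{proof}
After adding the identity of a large free module, we may assume that the map is $\rho\colon E^{(J)}\to E^{(I)}$. We write $e_j,e_i$ for the basis vectors, and induct on $\kappa=|I\sqcup J|$. For $j\in J$ and $t\in\Theta$, let $\phi_{j,t}\colon E^{(J)}\to\Theta$ be the map $y\mapsto y_jt$.

\emph{Step 1: $\kappa$ is countable.} Let $x\subset I$ be finite. We claim that for all but finitely many $j$, every $\phi_{j,t}$ has an extension that kills the $e_i$ with $i\in x$. Otherwise, choose a counterexample $t(j)$ for each $j$ in an infinite set $S$, and extend the map $(\phi_{j,t(j)})_{j\in S}\colon E^{(J)}\to\Theta^{(S)}$. The images of the $e_i$ with $i\in x$ involve finitely many summands. Projecting to any other summand gives a contradiction.

Exhaust $I$ by finite sets $\emptyset=x_0\subset x_1\subset\cdots$. Exhaust $J$ by finite sets $\emptyset=J_0\subset J_1\subset\cdots$, with $J_r$ containing the exceptions for $x_r$. Given $j$, let $r$ be maximal with $j\notin J_r$, and extend each $\phi_{j,t_m}$ so as to kill the $e_i$ with $i\in x_r$. These extensions form a map $\psi_j\colon E^{(I)}\to\prod_m\Theta\simeq E$ that extends the $j$-th coordinate. If $i\in x_r$, then $\psi_j(e_i)=0$ unless $j\in J_r$. So $(\psi_j)_j$ lands in $E^{(J)}$, and it is a retraction of $\rho$.

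\emph{Step 2: closed subsets.} Let $\kappa$ be uncountable. For each $m$, choose an extension $s_m\colon E^{(I)}\to\Theta^{(J)}$ of $y\mapsto(y_jt_m)_j$. The elements $s_m\rho(y)$ determine $y$, so $\rho$ is injective. It remains to show that $M=\coker\rho$ is projective.

Call a subset $\Omega=I'\sqcup J'$ of $I\sqcup J$ \emph{closed} if $\rho(e_j)\in E^{(I')}$ for $j\in J'$, and $s_m(e_i)\in\Theta^{(J')}$ for $i\in I'$ and all $m$. Any union of closed sets is closed, and every element lies in a countable closed set. For closed $\Omega$ we have $\rho^{-1}(E^{(I')})=E^{(J')}$. So the cokernel $M_\Omega$ of $E^{(J')}\to E^{(I')}$ is the submodule of $M$ generated by $I'$. This restricted map is good: extend a given map by zero to $E^{(J)}$, then along $\rho$, and restrict. By induction, $M_\Omega$ is projective if $|\Omega|<\kappa$.

If $\kappa$ is singular, we conclude by applying \S\ref{subsubsec:shelah} to the families $\{M_\Omega:|\Omega|<\lambda\}$.

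\emph{Step 3: $\kappa$ is regular and uncountable.} Exhaust $I\sqcup J$ by a continuous increasing chain of closed sets $\Omega_\alpha=I_\alpha\sqcup J_\alpha$, $\alpha<\kappa$, of size less than $\kappa$, with $\Omega_0=\emptyset$. For $\alpha<\beta$, let
\[
\rho_{\alpha\beta}\colon E^{(J_\beta\setminus J_\alpha)}\longrightarrow E^{(I_\beta\setminus I_\alpha)}
\]
be the map induced on quotients. Its cokernel is $M_{\Omega_\beta}/M_{\Omega_\alpha}$. Call $\alpha$ \emph{bad} if some $\rho_{\alpha\beta}$ is not good. Then $\rho_{\alpha\beta'}$ is not good for any $\beta'\geq\beta$, by extension by zero as above. After passing to a continuous cofinal subchain, we may therefore assume that $\rho_{\alpha,\alpha+1}$ is not good whenever $\alpha$ is bad.

For bad $\alpha$, choose a map $\phi_\alpha\colon E^{(J_{\alpha+1}\setminus J_\alpha)}\to G_\alpha$ to a direct sum of copies of $\Theta$ that does not extend along $\rho_{\alpha,\alpha+1}$. For other $\alpha$, put $G_\alpha=0$. The direct sum of the $\phi_\alpha$ is a map $E^{(J)}\to\bigoplus_\alpha G_\alpha$. Let $\psi$ be an extension of it along $\rho$. Since $\kappa$ is regular and uncountable, the set
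\[
\Xi=\Bigl\{\alpha<\kappa:\psi(E^{(I_\alpha)})\subset\bigoplus_{\gamma<\alpha}G_\gamma\Bigr\}
\]
is closed and unbounded. For $\alpha\in\Xi$, the $G_\alpha$-component of $\psi$ kills $E^{(I_\alpha)}$, and so induces an extension of $\phi_\alpha$. Thus no $\alpha\in\Xi$ is bad. By induction, $M_{\Omega_\beta}/M_{\Omega_\alpha}$ is projective for consecutive elements $\alpha<\beta$ of $\Xi$. Since $0\in\Xi$, the module $M$ is the direct sum of these quotients.
\end{proof}

\subsection{Countable rings} The following fact is classical, and we recall its proof.

\begin{lem}\label{lem:compact}
Let $B$ be countable and $\overline{\Theta}=\Theta^{\mathbb{N}}/\Theta^{(\mathbb{N})}$. A system of $B$-linear equations in $\overline{\Theta}$ is solvable if all its finite subsystems are.
\end{lem}
\begin{proof}
For a countable system, lift the constants to $\Theta^{\mathbb{N}}$. There is a strictly increasing sequence $r_m$ such that the first $m$ equations are solvable in every coordinate $r\geq r_m$. Choosing such a solution for $r_m\leq r<r_{m+1}$ solves the whole system in $\overline{\Theta}$.

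In general, fix one unknown. Each finite subsystem confines it to a coset of a subgroup, which depends only on a finite matrix over $B$. There are countably many such subgroups, and any two of the cosets meet. So there are countably many cosets, and by the countable case they have a common element. Substituting this value preserves finite solvability. We conclude by transfinite induction over the unknowns.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:finite}} Let $H$ corepresent $\Hom_B(N,R-)$, and let $N'$ be the fiber of the unit $N\to RH$. Since $R$ is fully faithful, $\Hom_B(N',RG)=0$ for all $G$. In particular $\Hom_B(N',\Theta^{(S)})=0$ for every set $S$.

\begin{lem}\label{lem:prozero}
Every map $C\to N'$ from a perfect complex factors as $C\to C'\to N'$, where $C'$ is perfect and $\Ext^*_B(C',\Theta)\to\Ext^*_B(C,\Theta)$ is zero.
\end{lem}
\begin{proof}
Suppose first that $N$ is bounded below. Over a ring of finite global dimension, such a complex has a K-projective resolution with projective terms that vanish in degrees $q\ll0$. Indeed, the exact tail of any such resolution has projective syzygies, and splits off. So $\Ext^q_A(H,G)=\Ext^q_B(N,RG)=0$ for $q\gg0$, uniformly in the $A$-module $G$. Taking $G$ injective shows that $H$ is bounded below. Hence so is $N'$.

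Let $P$ be a resolution of $N'$ of the kind just described. The complex
\[
\Hom_E(E\otimes_BP,\Theta^{(S)})=\Hom_B(P,\Theta^{(S)})
\]
is acyclic for all $S$. So the lowest differential of $E\otimes_BP$ is good, and it is split injective by Lemma~\ref{lem:split}. Splitting it off and repeating, we find that $E\otimes_BN'=0$.

Write $N'$ as a filtered colimit of perfect complexes $C'$ under $C$. Since $E\otimes_BC$ is compact in $D(E)$, the map $E\otimes_BC\to E\otimes_BC'$ is zero for some $C'$. This $C'$ works, because $\Theta$ is an $E$-module.

Now suppose that $B$ is countable. Represent $N'$ by a semi-free complex $P$. It is the directed union of its finite subcomplexes spanned by basis elements, and we may assume that $C$ is one of them. Suppose that no larger finite subcomplex $C'$ works. Since $\Ext_B^*(C,\Theta)$ lies in finitely many degrees, there is one degree $q$ in which the image of every $\Ext^q_B(C',\Theta)$ is nonzero.

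These images are determined by finite matrices over $B$, so there are countably many of them. They are directed downwards. Choose a decreasing sequence $Y_1\supset Y_2\supset\cdots$ of them such that every image contains some $Y_r$. Choose cocycles $v_r\colon C\to\Theta[q]$ representing nonzero classes in $Y_r$.

The sequence $(v_r)$ defines a cocycle $v\colon C\to\overline{\Theta}[q]$. It is not a coboundary, since otherwise almost all $v_r$ would be. It extends to every $C'$, because almost all $v_r$ do. By Lemma~\ref{lem:compact}, it extends to $P$. So $\Ext^q_B(N',\overline{\Theta})\neq0$. This is impossible, since $\Hom_B(N',-)$ vanishes on $\Theta^{\mathbb{N}}$ and on $\Theta^{(\mathbb{N})}$.
\end{proof}

\subsubsection{} We finish the proof of the proposition. The map $N_\alpha\to RH$ factors through $RH_0$ for some perfect complex $H_0$ mapping to $H$. The fiber $C$ of $N_\alpha\to RH_0$ is perfect and maps to $N'$. Choose $C'$ as in Lemma~\ref{lem:prozero}.

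By compactness, for large $\beta$ the composite $C\to N_\alpha\to N_\beta$ factors through $C\to C'$. The image of $\Ext^*_B(N_\beta,\Theta)$ in $\Ext^*_B(N_\alpha,\Theta)$ therefore dies in $\Ext^*_B(C,\Theta)$. So it is contained in the image of
\[
\Ext^*_B(RH_0,\Theta)=\Ext^*_A(H_0,A),
\]
which is finitely generated over the noetherian ring $A$.\qed

\end{document}
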